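# Deadlock and lock freedom for asynchronous cyclic process networks, without priorities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Heuvel and Pérez proved that closed asynchronous processes typable with priorities in APCP are deadlock-free. We replace priorities by a strictly weaker condition that needs no annotations, is decidable in polynomial time, and guarantees that every pending action completes under every fair scheduler. We also characterize deadlock freedom and lock freedom exactly. For finite session types, with unrestricted process recursion and delegation, both properties are EXPTIME-complete. For recursive types, lock freedom is $\Pi^0_2$-complete even without choice.

## 1. Previous results and new results

APCP [1] is an asynchronous session-typed π-calculus with delegation, recursion and cyclic connections. Its main theorem says that closed processes typable with priorities are deadlock-free. The strongest related results I know are these.

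- The journal version [2] revises the rules and proves deadlock freedom. In [3], the same authors show that every pending endpoint can eventually be used.
- Priorities come from Kobayashi [4] and Padovani [5]. Padovani also obtains lock freedom, and lets each call shift priorities uniformly. Type reconstruction for his systems [6] is complete for typability, not for the semantic properties. Mordido and Pérez [7] extend priorities to context-free session types.
- Kobayashi and Laneve [8] decide circularity in an abstraction of unbounded networks, which gives a sufficient test for deadlock freedom.
- Exact characterizations are known for recursion-free processes [9] and, through global types, for multiparty sessions [10].

Here a *program* is a closed session-typed process **without priorities**. It may use arbitrary regular types, delegate endpoints and create unboundedly many processes. It is *lock-free* if, in every fair run, every pending input and output completes. Section 5 attaches a finite graph to each program and defines its *bad* and *circular* loops.

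**Theorem A (main result).** The existence of a bad loop, and of a circular loop, is decidable in polynomial time. Moreover:

1. A program without bad loops is lock-free. A program without circular loops is deadlock-free.
2. Closed APCP-typable processes have no bad loops. More generally, this holds for every program with a *proper levelling* (Section 6), in which each instance of a definition may choose its own priorities.
3. Some program without bad loops has no levelling at all.

**Theorem B (exact criteria).** A program is lock-free if and only if it has a *good slice*. It is deadlock-free if and only if it has no *trap*. Both notions are defined in Section 4.

**Theorem C (finite types).** For programs given with finite session types, written as trees, deadlock freedom and lock freedom are both EXPTIME-complete. If the program is also choice-free, lock freedom is decidable in polynomial time.

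**Theorem D (limit).** Lock freedom is $\Pi^0_2$-complete, even for choice-free programs with tail-recursive types. Hence no type system with finite, checkable derivations accepts exactly the lock-free programs.

To my knowledge these results are new. The analyses apply to whole programs, whereas priority typing is compositional. I make no claim about features that APCP lacks, such as shared channels, the tickets of [5], or context-free types.

The paths used below follow Girard's geometry of interaction [11]. The loop test is in the spirit of Wadge's cycle-sum test [12], and its algorithm adapts that of Kosaraju and Sullivan [13] to grammars. Theorem D adapts a stream encoding from [18].

## 2. Programs

We merge sending with selection and receiving with branching, and we write recursion with definitions:

$$P ::= 0 \;\mid\; P\,|\,Q \;\mid\; (\nu xy)P \;\mid\; x\leftrightarrow y \;\mid\; X\langle\tilde y\rangle \;\mid\; x!\ell(\tilde y) \;\mid\; x?\{\ell(\tilde z_\ell).P_\ell\}_{\ell\in L}.$$

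The last two forms are *actions*. They have *subject* $x$ and *objects* $\tilde y$ or $\tilde z_\ell$. Label sets are finite and nonempty, and we omit the label when there is only one.

Types are regular trees of the form $!\{\ell:\tilde T_\ell\}_{\ell\in L}$ or $?\{\ell:\tilde T_\ell\}_{\ell\in L}$, where $\tilde T_\ell$ are the types of the transmitted endpoints. Duality changes the polarity at the root. Typing is linear:

- $0$ has the empty context, and $P\,|\,Q$ splits its context.
- The two names of a restriction or forwarder have dual types.
- The arguments of a call have the types of the parameters.
- An output or input has a subject of type $!\{\ell:\tilde T_\ell\}_{\ell\in L}$ or $?\{\ell:\tilde T_\ell\}_{\ell\in L}$ respectively. Its objects for $\ell\in L$ have types $\tilde T_\ell$.
- An input has one branch for each $\ell\in L$. Each branch uses its objects and the whole context except the subject.
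- The context of an output, call or forwarder consists exactly of its names, which are distinct.

A *program* is a closed main process with finitely many definitions $X(\tilde z)=P_X$, all well typed. We assume that bound names and parameters are distinct and that every definition is reachable from the main process. A program is *choice-free* if every input has one branch.

### Execution

The *unfolding* $U$ is the syntax tree of the main process in which every call has, as its only child, a copy of the called body, recursively. A node of $U$ is a pair $(\sigma,a)$, where $a$ is a node of the program text and $\sigma$ is a sequence of call sites. A *port* is a pair $(n,x)$ with $n\in U$ and $x$ free in the process at $n$.

A *state* is a finite set of nodes, called *threads*, with a perfect matching on their ports. Initially the root is the only thread. There are three kinds of step.

1. A thread that is $0$, a parallel composition, a restriction or a call is replaced by its children. In the matching, its ports are replaced by the corresponding ports of the children. For a call, arguments correspond to parameters. A restriction also matches its two new ports.
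2. A forwarder is removed, and the partners of its ports are matched. If its ports were matched with each other, that pair disappears.
3. An output $x!\ell(\tilde y)$ and an input with matched subject ports are replaced by the branch $\ell(\tilde z).P_\ell$ of the input. The subject pair disappears and each port $y_i$ is replaced by $z_i$. The other ports of the input pass to the branch.

This is the usual machine presentation of the β-reductions of [1], with structural congruence made explicit. By induction, matched ports have dual types. So step 3 applies whenever two subject ports are matched. A node becomes a thread at most once, and an enabled step stays enabled until it is taken.

A finite or infinite run is *fair* if every enabled step is eventually taken. Every finite run extends to a fair one. A program is:

- *deadlock-free* if every reachable nonempty state has a step;
- *lock-free* if, in every fair run, every thread is eventually removed.

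Lock freedom implies deadlock freedom. It also gives progress in the sense of [1], where unfolding is not a reduction: every reduct that still contains an action has a β-reduction.

## 3. Wires

Let $\approx$ be the least equivalence on the names of the program text such that:

- the two names of a restriction or forwarder are equivalent;
- each argument of a call is equivalent to its parameter;
- if two actions have equivalent subjects, their $i$-th objects for the same label are equivalent.

It is computable in polynomial time by saturation. By induction on runs, matched ports have equivalent names.

A *letter* is a triple $([x],\ell,i)$, where $x!\ell(\tilde y)$ occurs in the program, $1\le i\le|\tilde y|$, and $[x]$ is the class of $x$. Each node $n$ of $U$ *owns* the following undirected *links*.

| Node $n$ | Links owned by $n$ |
|---|---|
| not a call, with a child $m$ | $(n,x)$ to $(m,x)$, for each $x$ free in both |
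| $X\langle\tilde y\rangle$, with child $m$ and parameters $\tilde z$ | $(n,y_i)$ to $(m,z_i)$ |
| $(\nu xy)P$, with child $m$ | $(m,x)$ to $(m,y)$ |
| $x\leftrightarrow y$ | $(n,x)$ to $(n,y)$ |
| $x!\ell(\tilde y)$ | $(n,y_i)$ to $(n,x)$, marked $([x],\ell,i)$ |
| input on $x$, with branch $m$ for $\ell(\tilde z)$ | $(m,z_i)$ to $(n,x)$, marked $([x],\ell,i)$, present only if this triple is a letter |

A *pointer* is a port with a direction. The pointer $(n,x)^\downarrow$ faces $n$, and $(n,x)^\uparrow$ faces the parent of $n$. A *configuration* is a pointer together with a stack of letters. For an action $n$ with subject $x$, put

$$\mathrm{start}(n)=((n,x)^\uparrow,\varepsilon),\qquad \mathrm{end}(n)=((n,x)^\downarrow,\varepsilon).$$

There are two kinds of move between configurations.

- A **flow move** crosses a link at the current port that is owned by the node faced. It arrives at the other port, facing away from that node. Crossing a marked link from object to subject pushes its letter. Crossing it from subject to object pops its letter, which must be on top.
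- A **wait move** goes from $((n,y)^\downarrow,\varepsilon)$ to $\mathrm{start}(n)$, when $n$ is an action and $y$ is not its subject.

A *path* is a sequence of moves, and a *flow path* uses only flow moves. There is no move from $\mathrm{end}(n)$. A flow path can be reversed by flipping all directions. It also remains a flow path if a fixed letter is placed beneath all its stacks.

A *partial slice* is a subtree of $U$ that contains the root, at most one child of each of its inputs, and all children of its other nodes. A path is *in* a subtree if all its ports belong to nodes of that subtree. We have:

> **(Det)** In a partial slice, each configuration has at most one flow move.

Indeed, within the partial slice the node faced owns at most one link at the current port, unless that port is its subject. In that case the links have distinct letters, and the top of the stack selects at most one.

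**Lemma 1.** Suppose ports $p,q$ are matched at some point of a run. Then there is a flow path from $(p^\uparrow,\varepsilon)$ to $(q^\downarrow,\varepsilon)$ that visits only ports of past or present threads and crosses only links owned by removed threads. We call it the *wire* from $p$ to $q$.

*Proof.* Use induction on the run. Step 1 prolongs wires by unmarked links of the removed node, and a restriction adds a wire consisting of one link. Step 2 joins two wires through the forwarder's link, or discards a wire.

In step 3, let $n$ be the output and $m$ the input. Wires ending at non-subject ports of $m$ are prolonged into the chosen branch. A wire ending at $(n,y_i)$ is prolonged as follows. Cross to the subject of $n$, pushing $e=([x],\ell,i)$. Follow the wire between the two subjects, with $e$ beneath the stack. Then cross to $z_i$, popping $e$. This last link is marked $e$ because the subjects are equivalent. The beginnings of wires are treated by reversal. ∎

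For a fair run, let $R$ be the set of nodes that are ever threads. It is a partial slice. A thread that is never removed is *stuck*. By fairness, stuck threads are actions.

**Lemma 2.** Let $n$ be stuck in a fair run. Then at least one of the following holds, and (ii) holds if the run is finite.

(i) There is an infinite flow path in $R$ from $\mathrm{start}(n)$ that never repeats a configuration.

(ii) For some stuck $m$, there is a path in $R$ from $\mathrm{start}(n)$ to $\mathrm{start}(m)$ that ends with a wait move.

*Proof.* Let $p$ be the subject port of $n$. Its partner changes only when the thread holding that partner is removed. By (Det), all wires from $p$ are prefixes of the maximal flow path in $R$ from $\mathrm{start}(n)$.

If the partner changes infinitely often, this path visits infinitely many nodes. Being deterministic, it cannot repeat a configuration, so (i) holds.

Otherwise the partner is eventually a fixed port $(m,y)$, and $m$ is stuck. The name $y$ is not the subject of $m$, since step 3 would then be enabled forever. The wire followed by a wait move gives (ii). ∎

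## 4. Exact criteria: proof of Theorem B

A *slice* is a partial slice that contains exactly one child of each of its inputs. In a partial slice, the *label* of an input is the label of its retained branch, if there is one.

A slice $S$ is **good** if:

- **(S1)** no infinite path in $S$ begins at a start configuration;
- **(S2)** whenever a flow path in $S$ leads from $\mathrm{start}(n)$ to $\mathrm{end}(m)$, the actions $n,m$ have the same label.

A **trap** is a finite partial slice $S$ with a nonempty set $B$ of actions such that:

- **(T1)** all members of $B$ are leaves of $S$, and every input that is a leaf of $S$ belongs to $B$;
- **(T2)** whenever a flow path in $S$ leads from $\mathrm{start}(n)$ to $\mathrm{end}(m)$ without crossing a link owned by a member of $B$, the actions $n,m$ lie outside $B$ and have the same label.

We use the following consequence of Lemma 1 and (Det).

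> **(∗)** If $n$ and $m$ communicate in a fair run, the wire between their subjects at that time is the maximal flow path in $R$ from $\mathrm{start}(n)$. It ends at $\mathrm{end}(m)$.

**If some fair run removes every thread, then $R$ is a good slice.** It is a slice, and (∗) gives (S2). Let $\tau(n)$ be the time at which $n$ is removed.

An infinite path from $\mathrm{start}(n)$ must leave the finite wire of (∗) by a wait move, say from $((m,y)^\downarrow,\varepsilon)$ to $\mathrm{start}(m)$. The former configuration is not the last one of the wire, so the wire next crosses a link owned by $m$. Lemma 1 gives $\tau(m)<\tau(n)$. This cannot be repeated forever, which proves (S1).

**If there is a good slice $S$, then every fair run removes every thread.** First, $R\subseteq S$, by induction on the run. The only case to check is a communication between $n,m\in S$. Its wire lies in $S$ by the induction hypothesis, so (S2) says that the selected branch is in $S$.

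If a thread were stuck, repeated use of Lemma 2 would give an infinite path in $R\subseteq S$ from a start configuration. This contradicts (S1).

**A deadlock gives a trap.** A run that ends in a nonempty state with no step is fair. Take $S=R$, and let $B$ be the final set of threads. Then (T1) holds. For $n\notin B$, condition (T2) follows from (∗).

For $n\in B$, the wire from its subject in the final state ends at a non-subject port of some $m\in B$. Any continuation crosses a link owned by $m$. By (Det), no path as in (T2) begins at $\mathrm{start}(n)$.

**A trap gives a deadlock.** In any run, all threads lie in $S$ and no member of $B$ is removed. This follows by induction, applying (T2) to the wire of each communication. Since $S$ is finite, a fair run is finite, and its last state has no step.

If that state were empty, induction on depth would show that every node of $S$ had been a thread and had been removed. This contradicts $B\ne\emptyset$. ∎

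## 5. The polynomial-time test

Forget the call sequence $\sigma$ and the letter stack in every configuration. This gives a finite directed multigraph $G$, which can be read off the program text in polynomial time. Its vertices are the pointers $(a,x)^\uparrow$ and $(a,x)^\downarrow$ of the text. It has an edge for each direction of each link and for each wait move. All conditions on the letter stack are dropped.

An edge from an argument to a parameter is an *entry* of that call site, and its reverse is a *return*. The *effect* of a walk is the vector $(\beta,d,k)$, where:

- $\beta(e)$ is the number of pushes of the letter $e$ minus the number of pops of $e$;
- $d$ is the number of entries minus the number of returns;
- $k$ is the number of wait edges.

A **loop** is a nonempty closed walk in which every return matches the latest unmatched entry and has the same call site. Entries may remain unmatched. A loop is **bad** if its effect is componentwise nonnegative and nonzero. It is **circular** if $\beta=0$, $d=0$ and $k>0$.

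### Proof of Theorem A(1)

Suppose the program is not lock-free. Repeated use of Lemma 2 gives an infinite path that either contains infinitely many wait moves or never repeats a configuration. At position $i$, let $\sigma_i$ be the call sequence and $\pi_i$ the letter stack, and put

$$V_i=(\text{letter counts of }\pi_i,\ \ |\sigma_i|,\ \ \text{number of wait moves before }i).$$

Call $i$ *low* if $|\sigma_j|\ge|\sigma_i|$ for all $j\ge i$. There are infinitely many low positions. By the pigeonhole principle and Dickson's lemma, there are low positions $i_1<i_2<\cdots$ over the same vertex of $G$ with $V_{i_1}\le V_{i_2}\le\cdots$.

Suppose these vectors are all equal. Then the path has only finitely many wait moves. The call sequences at these positions coincide, because the positions are low and the lengths agree. The letter stacks at these positions take only finitely many values. So a configuration repeats, contradicting the choice of the path.

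Hence two of these positions $i<j$ have $V_i\ne V_j$. Since $i$ is low, the segment between them projects to a loop. Its effect is $V_j-V_i$, so it is bad.

Now suppose the program reaches a deadlock. The run is finite and has finitely many stuck threads, so Lemma 2(ii) yields a closed path that contains a wait move. Start this path at a position where $|\sigma|$ is least. It then projects to a circular loop. ∎

### The algorithm

Consider the following grammar, whose terminals are the edges of $G$:

$$M_{uu}\to\varepsilon,\qquad M_{uv}\to g\,M_{u'v},\qquad M_{uv}\to c\,M_{u'v'}\,\bar c\,M_{v''v},$$

$$N_{uv}\to M_{uv},\qquad N_{uv}\to M_{ut}\,c\,N_{t'v}.$$

Here $c$ is an entry, $\bar c$ is a return of the same call site, and $g$ is neither an entry nor a return. Subscripts and edges range over all choices that fit together as a walk. The grammar has polynomial size.

Fix a vertex $v$ and put $Z=N_{vv}$. The nonempty words derived from $Z$ are exactly the loops at $v$. They are closed under concatenation.

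We use Esparza's theorem on communication-free Petri nets [14], in its form for grammars. Let $h\ge1$ be an integer, and let $f$ assign a natural number to each production. There is a derivation of a terminal word from $Z^h$ that uses each production $r$ exactly $f(r)$ times if and only if both of the following hold.

- *Balance.* For every nonterminal $A$,
$$\sum_{r:\ \mathrm{lhs}(r)=A}f(r)=h\,[A=Z]+\sum_r f(r)\,|\mathrm{rhs}(r)|_A .$$
- *Connectivity.* The left side of each production in the support of $f$ is reachable from $Z$ through productions in that support.

The effect of the derived word is a linear function $\mathrm{eff}(f)$. Start with $Q$ equal to the set of all productions, and proceed as follows.

1. Consider the rational cone of pairs $(f,h)\ge0$ such that $f$ is supported in $Q$, balance holds, and $\mathrm{eff}(f)\ge0$. Find a point for which $(f,h,\mathrm{eff}(f))$ has maximal support. To do so, test by linear programming whether each coordinate can be at least 1, and add the solutions found.
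2. Let $Q'$ consist of the productions in the support of $f$ whose left sides are reachable from $Z$ through that support. If $Q'\ne Q$, replace $Q$ by $Q'$ and return to step 1.
3. Report a bad loop exactly when $h>0$ and $\mathrm{eff}(f)\ne0$.

Each repetition shrinks $Q$, so the running time is polynomial.

If the algorithm reports a bad loop, its final point satisfies balance and connectivity. Scale the point to integers. Esparza's theorem gives a concatenation of loops at $v$ with nonnegative, nonzero effect, which is a bad loop.

Conversely, let $f_0$ count the productions in a derivation of a bad loop at $v$. Whenever its support lies in $Q$, the point $(f_0,1)$ is in the cone. Its support then lies in the maximal support and, by connectivity, in $Q'$. So $(f_0,1)$ is in the final cone, and the algorithm reports a bad loop.

Run the algorithm for every $v$. For circular loops, add the equations $\beta=0$ and $d=0$ to the cone. ∎

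## 6. Comparison with priorities

### The version of APCP used

As printed, the rules of [1] put no priority condition on outputs. They then type

$$(\nu xy)(\nu ab)(\nu cc')\bigl(x[a,c]\ \big|\ b(u,v);\,y(p,q);\,p[u,v]\bigr),$$

with $a,p:\bullet\otimes^0\bullet$, with $b$ dual to $a$, with $x,y$ of priority 1, and with all other names of type $\bullet$. This process has no β-reduction. The journal version [2] adds priority checks to outputs and revises recursion. We therefore take APCP to mean the syntax-directed rules of [1] with the following provisions.

- The subject of an output or selection has lower priority than its objects.
- Each recursive type has a fixed lift used when unfolding it. A type thus denotes a tree of priorities, and dual actions have equal priorities, as [1] requires.
- The arguments of a recursive call have the types of the parameters, lifted by a common $t\ge1$. Other values of $t$ are discussed below.

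To read an APCP process as a program, first erase all names of priority $\omega$, such as those of type $\bullet$. They are never subjects, and forwarders between them become $0$. Then replace each $\mu X(\tilde x);P$ by a definition and an *initial call* to it. The type $A\otimes B$ becomes $!\{*:\overline A,\overline B\}$, the type $\oplus\{i:A_i\}$ becomes $!\{i:\overline{A_i}\}$, and input types are their duals.

### Levellings

A **levelling** assigns an integer $\Lambda(p)$ to each port of $U$ and an integer $w(e)$ to each letter, such that:

- ports joined by an unmarked link have equal levels;
- across a link marked $e$, we have $\Lambda(\text{object})=\Lambda(\text{subject})+w(e)$;
- the subject port of an action has a lower level than each of its other ports.

It is **proper** if only finitely many ports lie below any given level. Different instances of a definition may have unrelated levels. In particular, uniform shifts as in [5] are allowed.

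**Lemma 3.** A program with a levelling has no circular loop. A program with a proper levelling has no bad loop.

*Proof.* Every letter occurs in an output, so $w(e)\ge1$ for all $e$.

Take a loop with effect $(\beta,d,k)$ and $\beta\ge0$. Its returns are matched, so it lifts to a walk on the pointers of $U$, starting from any copy of its initial vertex. A push of $e$ changes the level by $-w(e)$, a pop by $w(e)$, and a wait edge by at most $-1$. Other edges preserve the level. The total change is therefore at most $-w\cdot\beta-k\le0$.

If $d=0$, the lifted walk is closed, so $\beta=0$ and $k=0$. Such a loop is neither circular nor bad. If $d>0$, repeating the loop visits infinitely many distinct ports whose levels are at most the initial level. The levelling is then not proper. ∎

### Proof of Theorem A(2)

Fix an APCP derivation, and let $\lambda(x)\in\mathbb N$ be the priority of the type of $x$. Define the *shape* of $x$ to be its type tree with polarities erased and $\lambda(x)$ subtracted from all priorities.

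Having the same shape is an equivalence that satisfies the three clauses defining $\approx$. So equivalent names have the same shape. We may therefore define $w([x],\ell,i)$ as the priority of the child $(\ell,i)$ in the shape of $x$.

Give each initial call the shift 0 and each recursive call its lift $t$. Let $s(\sigma)$ be the sum of the shifts in $\sigma$, and put

$$\Lambda((\sigma,a),x)=\lambda(x)+s(\sigma).$$

The conditions on links follow from duality, the rule for calls, and the definition of $w$. The condition on actions is APCP's priority check. So this is a levelling.

The number of consecutive initial calls in $\sigma$ is bounded by the nesting depth of $\mu$. Hence $s(\sigma)\to\infty$ as $|\sigma|\to\infty$, and the levelling is proper. Lemma 3 applies. ∎

If calls may use arbitrary integer shifts, the same construction gives a levelling, so the test still proves deadlock freedom. Lock freedom can then fail. With shift 0, the definition $X(x)=x?(y).(\nu ab)(a!(y)\,|\,X\langle b\rangle)$ passes $y$ around forever.

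### Proof of Theorem A(3)

Consider a token ring in which every node splits in two after passing on the token:

$$\mathit{Seg}(x,y)=x?(x').(\nu b\,y')(\nu u\,v)\bigl(y!(b)\ |\ \mathit{Seg}\langle x',u\rangle\ |\ \mathit{Seg}\langle v,y'\rangle\bigr),$$

$$\mathit{Main}=(\nu x_0y_0)(\nu b_0y_1)\bigl(y_0!(b_0)\ |\ \mathit{Seg}\langle x_0,y_1\rangle\bigr).$$

It is typed by $x:T$ and $y:\overline T$, where $T={?}\{*:T\}$. It differs from the growing ring of [1, 5] in that a node must receive before it sends. All names are equivalent, so there is only one letter.

**It has no levelling.** Suppose it has one, with offset $w$. In each instance of the body, let $\delta=\Lambda(y)-\Lambda(x)$. The input forces $\delta\ge1$. We also have

$$\Lambda(x')=\Lambda(x)+w,\qquad \Lambda(y')=\Lambda(y)+w,\qquad \Lambda(u)=\Lambda(v).$$

So $\delta=\delta_1+\delta_2$, where $\delta_1,\delta_2$ belong to the two recursive instances. Thus $\delta\ge2^j$ for every $j$, which is impossible.

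**It has no bad loop.** Each name $z$ has a single use, joined to its binder by a chain of unmarked links. Write $z^\downarrow$ and $z^\uparrow$ for the two directions along this chain. Apart from entries and returns, the edges in $\mathit{Seg}$ are:

- pops $x^\downarrow\to x'^\downarrow$ and $y^\downarrow\to b^\uparrow$;
- pushes $x'^\uparrow\to x^\uparrow$ and $b^\downarrow\to y^\uparrow$;
- waits $y^\downarrow\to x^\uparrow$ and $b^\downarrow\to y^\uparrow$;
- restriction edges $b^\uparrow\to y'^\downarrow$, $y'^\uparrow\to b^\downarrow$, $u^\uparrow\to v^\downarrow$ and $v^\uparrow\to u^\downarrow$.

We claim that a walk from an entry to its matching return enters at $y^\downarrow$, leaves at $x^\uparrow$, and has $\beta=0$. Use induction on its length, and write $\Rightarrow$ for a shorter walk of this kind. A walk entering at $x^\downarrow$ must pass to $x'^\downarrow$ and enter another call at $x^\downarrow$, so by induction it cannot return. A walk entering at $y^\downarrow$ either takes the wait edge to $x^\uparrow$ or has the form

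$$y^\downarrow\xrightarrow{\text{pop}}b^\uparrow\to y'^\downarrow\Rightarrow v^\uparrow\to u^\downarrow\Rightarrow x'^\uparrow\xrightarrow{\text{push}}x^\uparrow .$$

This proves the claim.

Given a loop, replace its outermost matched segments by $\Rightarrow$ edges. The result is a nonempty closed walk with the same $\beta$ and no returns.

This walk has no push. Without returns, $x^\uparrow$ and $y^\uparrow$ are dead ends. The push in $\mathit{Main}$ leads through $y_0^\uparrow$ and $x_0^\downarrow$ into $\mathit{Seg}$, from which $\mathit{Main}$ cannot be reached.

The walk does have a pop. Without pops, entries and the wait edges of $\mathit{Seg}$ lead only to dead ends. The remaining edges form the disjoint paths

$$b^\uparrow\to y'^\downarrow\Rightarrow v^\uparrow\to u^\downarrow\Rightarrow x'^\uparrow,\qquad u^\uparrow\to v^\downarrow,\qquad y'^\uparrow\to b^\downarrow,$$

$$b_0^\uparrow\to y_1^\downarrow\Rightarrow x_0^\uparrow\to y_0^\downarrow,\qquad y_1^\uparrow\to b_0^\downarrow\to y_0^\uparrow\to x_0^\downarrow,$$

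which contain no cycle. So every loop has $\beta<0$, and none is bad. ∎

## 7. Finite types: proof of Theorem C

**Lemma 4.** Suppose a configuration with name $x$ is reachable from a start configuration, and its stack, read from the top, is $(c_1,\ell_1,i_1)\cdots(c_r,\ell_r,i_r)$. Then $(\ell_1,i_1)\cdots(\ell_r,i_r)$ is a position in the type of $x$. This position and $x$ determine the stack.

*Proof.* We prove the first statement by induction on the path, together with the following: $c_1=[x]$, and $c_{j+1}$ is the class of the objects of links marked $(c_j,\ell_j,i_j)$. That class is well defined by the third clause for $\approx$.

Unmarked links preserve the class of the name, and preserve its type up to duality. A push moves from an object to its subject and prepends the corresponding edge of the subject's type. A pop does the converse. A wait move has an empty stack. ∎

For finite types written as trees, there are therefore only polynomially many relevant pairs of a vertex of $G$ and a letter stack. Call these pairs *control states*.

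**Upper bounds.** Nonemptiness of two-way alternating parity tree automata is decidable in exponential time [15]. Encode a partial slice as a tree labelled by nodes of the program text, padded with blanks. For a trap, also mark the members of $B$. Being a slice or a partial slice, and condition (T1), are local properties.

A move of Section 3 depends only on the control state and the labels of adjacent nodes. It either stays at a node or goes to an adjacent one. So an automaton of polynomial size can follow paths.

For good slices, the automaton starts a copy at every action and follows all moves universally. It rejects a copy that moves forever, which checks (S1). Each copy remembers the label at the start of its current flow path and compares labels on reaching an end configuration, which checks (S2).

For traps, the automaton checks that the nonblank tree is finite and that $B$ is nonempty. It starts a copy at every action, remembering its label and whether it lies in $B$. The copy follows flow moves across links not owned by members of $B$, and checks (T2) at an end configuration. Copies that stop elsewhere or move forever accept.

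By Theorem B, both problems are in EXPTIME.

**The choice-free case.** Here $U$ is the only slice. The program is lock-free exactly when $U$ satisfies (S1): necessity is Theorem B, and sufficiency is Lemma 2.

The moves form a pushdown system of polynomial size, with the control states above and with $\sigma$ as its stack. Its start configurations form a regular set, recognized by the call graph. Whether a pushdown system has an infinite run from a regular set of configurations is decidable in polynomial time [16].

**Lower bounds.** Alternating polynomial space equals EXPTIME [17]. Take an alternating polynomial-space machine all of whose computations halt and whose nonhalting configurations have two successors.

Represent a bit by an endpoint with labels $0,1$ and no objects. A Boolean gate, including copying or discarding, is a nest of inputs followed by outputs. Hence circuits translate to processes of polynomial size.

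Define $E(\tilde x,r)$, where $\tilde x$ encodes a machine configuration. A circuit computes the kind of the configuration and its two successors, and $E$ branches on the kind. In a halting configuration, it discards the successor bits and sends the answer on $r$. Otherwise it calls $E$ on both successors and combines their answers with an AND or OR gate. By induction on the height of the computation tree, a call supplied with its input bits consumes them and leaves only the correct answer message.

The main process supplies the initial configuration and reads the answer. It continues as $0$ on acceptance and as $(\nu xy)\,x?().y!()$ on rejection. The program is lock-free in the first case and deadlocks in the second. All its types are finite, so both problems are EXPTIME-hard. ∎

## 8. Recursive types: proof of Theorem D

Section 4 shows that if one fair run removes every thread, then all fair runs do. Fixing a computable fair scheduler therefore puts lock freedom in $\Pi^0_2$.

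A Fractran program is a finite list of positive fractions. It defines $f(n)=nq$ for the first listed $q$ such that $nq$ is an integer. If there is no such $q$, then $f(n)$ is undefined. Deciding whether iteration of $f$ halts from every positive integer is $\Pi^0_2$-complete [18].

Let $D$ be the product of the denominators. For each $r\in\{1,\dots,D\}$, either $f$ is undefined on all numbers $Dk+r$, or there are integers $a_r,b_r\ge1$ with

$$f(Dk+r)=a_rk+b_r\qquad(k\ge0).$$

A *signal* is a channel with one label and no objects. A *stream* is a session of type $\mu X.\,A\otimes X$ that carries signal endpoints. To *discard* a receiving endpoint $v$ is to spawn $v?().0$. The program has streams $s_1,\dots,s_D,t_1,\dots,t_D$, one generator and $D$ connectors.

For $n=1,2,\dots$, the generator spawns the *cell*

$$u_n?().\bigl(v_{n,1}!()\ |\ \cdots\ |\ v_{n,D}!()\bigr).$$

It sends the partner of $u_n$ on $s_r$, where $r\equiv n\pmod D$. For each $j$, it sends the partner of $v_{n,j}$ on $t_j$. One recursive definition does this, creating $D$ cells per call.

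Connector $r$ reads $s_r$ and $t_r$.

- If $f$ is undefined on the class of $r$, it repeats the following: read $u$ from $s_r$, spawn $u!()$, and read and discard one item of $t_r$.
- Otherwise it first discards $b_r-1$ items of $t_r$. It then repeats the following: read $u$ from $s_r$ and $v$ from $t_r$, spawn $v?().u!()$, and discard the next $a_r-1$ items of $t_r$.

This program is linear and choice-free, and its types are tail-recursive. No stream action is guarded by a signal, and every stream is read forever. So in a fair run all stream actions complete.

If $f(n)$ is undefined, cell $n$ receives its signal. Otherwise cell $n$ receives its signal if and only if cell $f(n)$ does, and strictly later. Thus cell $n$ receives its signal exactly when iteration of $f$ from $n$ halts. If every cell receives its signal, all remaining signal actions complete as well. The program is therefore lock-free exactly when the Fractran program halts on every input. ∎
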